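# A short proof of the 7/9 codegree bound for squares of tight Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyopadhyay, Lo and Mycroft proved that every $n$-vertex 3-graph with minimum codegree at least $(7/9+o(1))n$ contains the square of a tight Hamilton cycle. We give a short, self-contained proof. It uses no regularity lemma, no matching or tiling theorem and no computer-assisted bound.

## 1. Introduction

Let $H=(V,E)$ be a 3-graph. For a pair $xy$ of distinct vertices put $N(xy)=\{z:xyz\in E\}$, and let $\delta_2(H)=\min|N(xy)|$. A *tetrahedron* is a set of four vertices all of whose triples are edges. The *square of a tight Hamilton cycle* is a cyclic ordering of $V$ in which every four consecutive vertices form a tetrahedron.

**Theorem** (Bandyopadhyay, Lo and Mycroft [1]). *For every $\alpha>0$ there is $n_0$ such that every 3-graph $H$ on $n\ge n_0$ vertices with $\delta_2(H)\ge(7/9+\alpha)n$ contains the square of a tight Hamilton cycle.*

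### Previous work

Bedenknecht and Reiher [2] proved this with $4/5$ in place of $7/9$. Pavez-Signé, Sanhueza-Matamala and Stein [9] extended their result to all uniformities and powers. A construction based on one of Pikhurko [10] shows that the constant cannot be below $3/4$, which is conjectured to be the correct value [1, 7]. To my knowledge, $7/9$ is the best known constant and [1] contains its only proof.

That proof first shows that the tetrahedra are tightly connected, by bounding the number of components and then excluding a series of coloured configurations. To build the cycle it uses:

- the Regular Slice Lemma, with hypergraph extension and embedding lemmas;
- a matching theorem of Keevash and Mycroft [5];
- a flag-algebra bound on the codegree Turán density of $K_5^3$.

Lang and Sanhueza-Matamala [7] give a general embedding theorem that avoids regularity. It is a substantial result in itself, and it takes connectivity and aperiodicity as hypotheses. We use none of these results.

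### What is new

The statement is that of [1]. The proof is simpler in three ways.

1. **Connectivity** follows from one lemma about two-coloured graphs, proved by a double count (Lemma 1).
2. **Connectors and absorbers** both come from an ordered form of connectivity (Lemma 2), which strengthens [1, Lemma 1.4]. Our absorbers take one vertex at a time, so we need no copy of $K_5^3$ and no divisibility correction.
3. **The almost spanning path is built greedily.** A potential function preserves the codegree condition in the unused vertices (Section 5). This replaces regularity, the matching theorem and the reservoir.

### Borrowed ideas

Colouring link graphs by tight components, and excluding alternating 4-cycles in them, come from [1]. The absorbing method is due to Rödl, Ruciński and Szemerédi [12]. Sampling a bounded subgraph and blowing it up follows [6, 7]. The permutations in Lemma 2 are projectivities in the sense of Joswig [4]. Vertex exchanges and lattices appear in [5, 8]. Sorting vertices by weight is a standard device for fractional matchings, as in [5], and exponential potentials go back at least to [11, 13].

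### Conventions

Besides the inequalities of Markov and Jensen, we use only the Chernoff–Hoeffding bound: a sum of $m$ independent indicator variables, each of mean at least $\mu$, is at most $(\mu-\varepsilon)m$ with probability at most $e^{-2\varepsilon^2m}$.

A *walk* is a sequence of at least four vertices in which every four consecutive terms form a tetrahedron. A *path* is a walk with distinct terms. The *ends* of a walk are its initial and final ordered triples. Juxtaposition denotes concatenation. In set operations we identify a path with its vertex set.

## 2. A lemma on two-coloured graphs

**Lemma 1.** *Let $G$ be an $n$-vertex graph with minimum degree greater than $7n/9$. Suppose its edges are coloured red and blue so that each edge lies in fewer than $2n/9$ non-monochromatic triangles. Then all edges have the same colour.*

*Proof.* Put $\nu=n/9$. For a vertex $v$, let $M(v)$ be the set of its non-neighbours, including $v$. For an edge $uv$, let $M(uv)$ be the set of vertices forming a non-monochromatic triangle with it. All these sets have size less than $2\nu$, and for every edge $uv$:

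$$w\notin M(u)\cup M(v)\cup M(uv)\ \Longrightarrow\ wu,\ wv\text{ are edges of the same colour as }uv.\tag{1}$$

Let $R(v)$ and $B(v)$ be the red and blue neighbourhoods of $v$. By (1),

$$\text{each of }R(v),\ B(v)\text{ is empty or has size greater than }3\nu.\tag{2}$$

Partition the vertices into $X=\{v:B(v)=\emptyset\}$, $Y=\{v:R(v)=\emptyset\}$ and the remaining set $Z$. Suppose that both colours occur. Since $G$ is connected, $Z\neq\emptyset$.

**Step 1: no 4-cycle alternates in colour.** The eight sets $M(\cdot)$ of the vertices and edges of such a cycle have total size less than $16\nu<2n$. So some vertex $w$ lies in at most one of them. Hence the cycle has consecutive edges $au,uc$ such that $w$ lies in none of $M(a),M(u),M(c),M(au),M(uc)$. By (1), $wu$ is both red and blue, which is absurd.

**Step 2: if $au$ is red and $uc$ is blue, then $a\in X$ or $c\in Y$.** The sets $B(a)$ and $R(c)$ are disjoint by Step 1. By (1), both lie in $M(u)\cup M(au)\cup M(uc)$, which has size less than $6\nu$. By (2), one of them is empty.

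It follows that each $u\in Z$ satisfies $R(u)\subseteq X$ or $B(u)\subseteq Y$. By (2) and symmetry we may assume that $|X|>3\nu$. There are no edges between $X$ and $Y$, so the degree condition forces $Y=\emptyset$. Therefore

$$R(u)\subseteq X\quad\text{and}\quad B(u)\subseteq Z\qquad\text{for all }u\in Z.$$

**Step 3: a double count.** Count the triples $(a,u,c)$ with $u\in Z$, $a\in R(u)$, $c\in B(u)$ and $ac\notin E(G)$.

Given $a\in X$, the vertex $u$ is a neighbour of $a$ in $Z$, and $c$ is a non-neighbour of $a$ in $Z$. Since $|X|+|Z|=n$, the number of triples is at most

$$|X|\,\frac{|Z|^2}{4}\le\frac{n^2}{16}\,|Z|=\frac{81}{16}\,\nu^2|Z|.$$

Now fix $u\in Z$, and let $\rho\nu\le\sigma\nu$ be the sizes of $R(u)$ and $B(u)$ in increasing order. Then $\rho>3$ and $\rho+\sigma>7$. If $v$ lies in the smaller set, then its neighbours in the larger set all lie in $M(uv)$. So $u$ is the middle vertex of more than $\rho(\sigma-2)\nu^2$ triples.

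If $\rho\ge7/2$, then $\rho(\sigma-2)\ge21/4$. If $3<\rho<7/2$, then $\rho(\sigma-2)>\rho(5-\rho)>21/4$. Thus there are more than $\frac{84}{16}\nu^2|Z|$ triples, a contradiction. ∎

## 3. Connecting and absorbing with walks

A *frame* is an ordered tetrahedron. A *move* replaces one entry of a frame so that the result is again a frame.

**Lemma 2.** *If $H$ has $n$ vertices and $\delta_2(H)>7n/9$, then any frame can be turned into any other by moves.*

*Proof.* For an edge $e$, let $T(e)$ be the set of vertices completing $e$ to a tetrahedron. Each of the three pairs in $e$ excludes fewer than $2n/9$ vertices, so $|T(e)|>n/3$.

Fix a vertex $x$, and call a triple $abc$ a *face* if $xabc$ is a tetrahedron. Call two ordered faces *equivalent*, written $\sim$, if one can be turned into the other by changing one entry at a time, always keeping a face. This relation is preserved when the same permutation of positions is applied to both sides. We first show that all ordered faces are equivalent.

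**Step 1: every face can be reached, in some order, from every other.** Let $G$ be the graph on $V\setminus\{x\}$ whose edges are the pairs $uv$ with $xuv\in E$. Its minimum degree exceeds $7n/9$. A triangle $uvw$ of $G$ is a face whenever $w\in N(uv)$. So each edge of $G$ lies in fewer than $2n/9-2<2(n-1)/9$ triangles that are not faces.

Fix a face. Colour an edge of $G$ red if it lies in a face reachable from the fixed one, and blue otherwise. Any face with a red edge is reachable, so all faces are monochromatic. By Lemma 1 every edge is red, and so every face is reachable.

**Step 2: all orderings of a face are equivalent.** Call $a$ a *pivot* of the face $abc$ if $(a,b,c)\sim(a,c,b)$. If $(a,b,c)\sim(a',b',c')$, then also $(a,c,b)\sim(a',c',b')$. Hence $a$ is a pivot of the first face exactly when $a'$ is a pivot of the second. This gives the following rule.

> **(P)** When one vertex of a face is replaced to give another face, the two retained vertices keep their status (pivot or not), and the new vertex inherits the status of the old one.

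By Step 1, all faces therefore have the same number of pivots. This number is positive. Indeed, for a face $abc$, two of the sets $T(xab),T(xac),T(xbc)$ meet. If, say, $w\in T(xab)\cap T(xac)$, then

$$(a,b,c)\sim(a,b,w)\sim(a,c,w)\sim(a,c,b).$$

If faces have at least two pivots, we are done, because two distinct transpositions generate $S_3$. So suppose that each face has exactly one pivot.

Take a face $abc$ with pivot $a$, and choose $a'\in T(xbc)\cap N(xa)$. By (P), $a'$ is the pivot of $a'bc$. Some face contains both $a$ and $a'$, and one of these two vertices, say $u$, is not its pivot. Write that face as $uyz$, with pivot $y$. Applying (P) to $ubc$ and $uyz$ gives:

- if $w\in T(xub)$, then the pivot of $ubw$ is $u$;
- if $w\in T(xuz)$, then the pivot of $uzw$ is $w$;
- if $w\in T(xuy)$, then the pivot of $uyw$ is neither $u$ nor $w$.

By (P), the statuses of $u$ and $w$ are the same in all faces containing both. So these three sets $T(\cdot)$ are pairwise disjoint. This is impossible, since each has size greater than $n/3$.

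**Step 3: arbitrary frames.** Since $x$ was arbitrary and the four positions are symmetric, any two frames that agree in some position are joined by moves. Given frames $F,F'$, let $x$ be the first entry of $F$. Choose an entry $y\ne x$ of $F'$ in a position $j\ne1$. Every pair lies in a tetrahedron, so some frame has $x$ in position 1 and $y$ in position $j$. This frame is joined to both $F$ and $F'$. ∎

Let $eIf$ be a walk with ends $e$ and $f$. It *absorbs* a vertex $v$ if the sequence $Iv$ has a rearrangement $I'$ such that $eI'f$ is a walk.

**Lemma 3.** *Let $H$ be a 3-graph and let $S$ be a set of at least two vertices with $|N(p)\cap S|>7|S|/9$ for every pair $p$ of vertices of $H$.*

*(a) For any ordered edges $e,f$ there is a sequence $W$ in $S$ such that $eWf$ is a walk.*

*(b) Every vertex $v\notin S$ is absorbed by some walk in $S$.*

*Proof.* If two frames $F,F'$ are equal or differ by a move, then $FF'$ is a walk. So by Lemma 2 applied to $H[S]$, any two frames in $S$ are the first four and last four terms of a walk in $S$ whose number of terms is divisible by 4.

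Every edge of $H$ extends to a tetrahedron by a vertex of $S$. We can therefore extend $e$ forwards, and $f$ backwards, by four vertices of $S$ each. Joining the two resulting frames proves (a).

For (b), let $[W]$ be the vector that counts the occurrences of each vertex in a sequence $W$. Put

$$\Lambda=\{[W']-[W]:\ W,W'\text{ are walks in }S\text{ with the same ends}\}\subseteq\mathbb Z^S.$$

This set is closed under negation. It is also closed under addition, since by (a) we can join $W_1$ to $W_2$, and $W_1'$ to $W_2'$, with the same sequence. So $\Lambda$ is a group. We claim that $\Lambda=\mathbb Z^S$.

If a move from $F$ to $F'$ within $S$ replaces $y$ by $z$, then the walks $FFF$ and $FF'F$ show that $[z]-[y]\in\Lambda$. Every vertex of $S$ is the first entry of a frame in $S$. Following the first entry along a sequence of moves, we obtain $[z]-[y]\in\Lambda$ for all $y,z\in S$. Thus $\Lambda$ contains all vectors with coordinate sum 0.

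Next take a frame $abcd$ in $S$, and a walk in $S$ from $abcd$ to $dabc$ with $4j$ terms. Appending $d$ gives a walk with $4j+1$ terms, which has the same ends as $abcd$ repeated $j$ times. So $\Lambda$ contains a vector with coordinate sum 1, and the claim follows.

Finally, choose $a,b,c,d\in S$ greedily so that $F'=abcv$ and $F=abcd$ are frames. Take walks $W,W'$ in $S$ with the same ends and $[W']-[W]=[d]$. By (a), there is a sequence $Q$ in $S$ such that

$$W\,Q\,FFF\qquad\text{and}\qquad W'\,Q\,FF'F$$

are walks. They have the same ends, and their count vectors differ by $[d]+([v]-[d])=[v]$. So the first walk absorbs $v$. ∎

## 4. From walks to paths

We need a standard counting form of a theorem of Erdős [3], and include its proof. A *transversal* of an $s\times t$ array is an $s$-tuple formed by choosing one entry from each row, in order.

**Lemma 4.** *Fix $s,t\in\mathbb N$ and $\eta>0$. Let $U$ be a set of sufficiently large size $m$, and let $\mathcal F\subseteq U^s$ satisfy $|\mathcal F|\ge\eta m^s$. Then at least $\frac12\eta^{t^s}m^{st}$ of the $s\times t$ arrays over $U$ have distinct entries and all their transversals in $\mathcal F$.*

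*Proof.* Choose entries independently and uniformly, $t$ in each of the first $i$ rows and one in each other row. Let $\pi_i$ be the probability that all transversals lie in $\mathcal F$, so $\pi_0\ge\eta$. Given the other rows, the $t$ entries of row $i$ must independently satisfy the same condition. Jensen's inequality gives $\pi_i\ge\pi_{i-1}^t$, and hence $\pi_s\ge\eta^{t^s}$. The probability of a repeated entry is at most $(st)^2/m$. ∎

For a pair $p$ and a nonempty set $U\subseteq V$, put $d_p(U)=|N(p)\cap U|/|U|$. Call $U$ *$\alpha$-rich* if $d_p(U)\ge7/9+\alpha$ for every pair $p$ of vertices of $H$, whether or not $p$ lies in $U$.

**Lemma 5.** *For every $\alpha>0$ there are $k,m_0\in\mathbb N$ and $c>0$ such that the following hold for every $\alpha$-rich set $U$ of size $m\ge m_0$ in a 3-graph $H$.*

*(a) For any disjoint ordered edges $e,f$ outside $U$, there is a sequence $Q$ of at most $k$ vertices of $U$ such that $eQf$ is a path.*

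*(b) Every vertex $v\notin U$ is absorbed by at least $cm^k$ paths with $k$ vertices in $U$.*

*Proof.* Let $X=e\cup f$ in case (a), and $X=\{v\}$ in case (b). Choose $v_1,\dots,v_s\in U$ independently and uniformly, and let $S=\{v_1,\dots,v_s\}$.

There are at most $(s+6)^2$ ways to choose two terms from the list formed by $X$ and $v_1,\dots,v_s$. Condition on two such terms forming a given pair $p$. At least $s-2$ samples remain, and each lies in $N(p)$ independently with probability at least $7/9+\alpha$. Apply the Chernoff–Hoeffding bound and a union bound. For a suitable $s=s(\alpha)$ and all large $m$, with probability at least $1/2$ the $v_i$ are distinct and

$$|N(p)\cap S|>7s/9\qquad\text{for every pair }p\subseteq S\cup X.$$

Put $\eta=2^{-1-\binom{s+6}{3}}$. By the pigeonhole principle, some family $\mathcal F$ of at least $\eta m^s$ such tuples induces one and the same 3-graph $J$ on $X\cup\{1,\dots,s\}$, where $v_i$ is identified with $i$.

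Apply Lemma 3 to $J$. It gives a sequence $W=(i_1,\dots,i_\ell)$ in $\{1,\dots,s\}$ that joins $e$ to $f$ in case (a), or is a walk absorbing $v$ in case (b). Up to renaming $X$, there are only finitely many possibilities for $(J,e,f)$ and $(J,v)$. So we may take $\ell\le k$ for some $k=k(\alpha)$. In case (b) we may take $\ell=k$, because an absorbing walk can be extended greedily and remains absorbing.

Apply Lemma 4 to $\mathcal F$ with $t=k$. With $c=\frac12\eta^{k^s}$, we obtain at least $cm^{sk}$ arrays $(u_{i,j})$. In any one of them, label the entries of row $i$ by $i$, and label each vertex of $X$ by itself. Entries in different rows lie in a common transversal. Hence four vertices whose labels form a tetrahedron in $J$ form a tetrahedron in $H$.

The sequence $Q=(u_{i_1,1},\dots,u_{i_\ell,\ell})$ has distinct terms, and its sequence of labels is $W$. In case (a), $eQf$ is therefore a path. In case (b), $Q$ is a path that absorbs $v$, by the same rearrangement as for $W$. Each such $Q$ arises from at most $m^{sk-k}$ arrays, so there are at least $cm^k$ of them. ∎

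The absorbing path now comes from the usual random selection [12].

**Lemma 6.** *For every $\alpha>0$ there is $\gamma\in(0,1)$ such that the following holds for large $n$. If $H$ has $n$ vertices and $\delta_2(H)\ge(7/9+3\alpha)n$, then $H$ contains a path $A$ on at most $\alpha n$ vertices with this property: for every $L\subseteq V\setminus A$ with $|L|\le\gamma n$, there is a path with vertex set $A\cup L$ and the same ends as $A$.*

*Proof.* Take $k,c$ from Lemma 5. Every set that omits at most $\alpha n$ vertices of $H$ is $2\alpha$-rich. In particular, each vertex is absorbed by at least $c(n-1)^k\ge cn^k/2$ paths with $k$ vertices.

Fix $\varepsilon>0$ small in terms of $\alpha,k,c$. Choose $r=\lfloor\varepsilon n\rfloor$ sequences from $V^k$ independently and uniformly. By the Chernoff–Hoeffding bound, with probability $1-o(1)$, for every vertex $v$ at least $cr/4$ of them are paths absorbing $v$. The expected number of sequences that meet another one is at most $r^2k^2/n\le\varepsilon k^2r$. By Markov's inequality, with probability at least $1/2$ there are at most $2\varepsilon k^2r\le cr/8$ of these.

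Fix an outcome with both properties. Discard the sequences that meet another one or are not paths. The remaining paths are disjoint, and each vertex is absorbed by at least $cr/8\ge\gamma n$ of them, where $\gamma=c\varepsilon/10$.

Join these paths one at a time into a path $A$, applying Lemma 5(a) to the set of unused vertices. This set stays $\alpha$-rich, because at most $2kr\le\alpha n$ vertices are used in total. Given $L$, absorb each of its vertices into a different one of the selected paths. Their ends do not change, so the result is the required path. ∎

## 5. Growing the path greedily

For a weight function $w$ and a nonempty set $Q$, let $\overline w(Q)$ be the mean of $w$ on $Q$. We first show that a path can always be extended by a short piece whose mean weight is at most slightly above average.

**Lemma 7.** *For all $\alpha,\beta\in(0,1)$ there is $K$ such that the following holds. Let $P$ be a path, let $U$ be an $\alpha$-rich set disjoint from $P$, and let $w:U\to[0,1]$. If $|U|$ is large in terms of $\alpha$ and $\beta$, then $P$ extends to a path $PQ$ with*

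$$Q\subseteq U,\qquad 1\le|Q|\le K,\qquad\overline w(Q)\le\overline w(U)+\beta.$$

*Proof.* List $U$ as $u_1,\dots,u_m$ in order of nondecreasing weight. Put $g=\lfloor m/4\rfloor$ and $b=\lfloor\beta m/4\rfloor$. Build a frame $v_1v_2v_3v_4$ by choosing $v_j$ among the first $b+(j-1)g$ vertices of the list. At the four steps, at most $0$, $1$, $2m/9$ and $2m/3$ vertices of $U$ are forbidden, respectively. So there are at least $b$ choices at each step, and we obtain a family $\mathcal F$ of at least $b^4$ frames.

For convenience set $w(u_i)=1$ when $i>m$. Then $w(v_j)\le w(u_i)$ whenever $b+(j-1)g<i\le b+jg$. Summing over these $i$ and $j$ gives

$$g\sum_{j=1}^4w(v_j)\le m\,\overline w(U)+b.$$

For large $m$, every frame in $\mathcal F$ therefore has mean weight at most $\overline w(U)+\beta/2$.

Take $k$ from Lemma 5 for $\alpha/2$, and put $t=\lceil k/\beta\rceil$. Lemma 4 gives a $4\times t$ array with distinct entries and all transversals in $\mathcal F$. Reading it column by column gives a path $P'$ on $4t$ vertices with $\overline w(P')\le\overline w(U)+\beta/2$.

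The set $U\setminus P'$ is $(\alpha/2)$-rich, so Lemma 5(a) joins $P$ to $P'$ using at most $k$ of its vertices. Let $Q$ consist of these vertices followed by $P'$. Then $|Q|\le K:=4t+k$, and

$$\overline w(Q)\le\overline w(P')+\frac{k}{4t}\le\overline w(U)+\beta.\qquad∎$$

**Proof of the Theorem.** After renaming $\alpha$, we may assume that $\delta_2(H)\ge(7/9+3\alpha)n$, with $n$ large. Take $\gamma$ and $A$ from Lemma 6. Put $\beta=\alpha\gamma/8$ and $\lambda=\sqrt n$, and take $K$ from Lemma 7. For nonempty $U\subseteq V$ define

$$\Phi(U)=\sum_p e^{-\lambda d_p(U)},$$

where the sum is over all pairs of vertices of $H$. Call a path $P$ *good* if it begins with $A$ and the set $U=V\setminus P$ satisfies

$$|U|\ge\frac{\gamma n}{2}\qquad\text{and}\qquad\Phi(U)\le\exp\left(-\lambda\Big(\frac79+\alpha+\frac{\alpha|U|}{2n}\Big)\right).\tag{3}$$

The path $A$ is good, since $V\setminus A$ is $2\alpha$-rich and so $\Phi(V\setminus A)\le n^2e^{-\lambda(7/9+2\alpha)}$.

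Let $P$ be a longest good path and let $U=V\setminus P$. Each summand of $\Phi(U)$ obeys the bound in (3), so $U$ is $\alpha$-rich. We claim that $|U|\le\gamma n$.

Suppose not. For pairs $p$ and vertices $v\in U$ define

$$q_p=\frac{e^{-\lambda d_p(U)}}{\Phi(U)},\qquad w(v)=\sum_{p:\,v\in N(p)}q_p.$$

The $q_p$ sum to 1, so $w$ takes values in $[0,1]$. Also, $\overline w(Y)=\sum_pq_p\,d_p(Y)$ for every nonempty $Y\subseteq U$.

Take the extension $PQ$ given by Lemma 7, and put $U'=U\setminus Q$. For large $n$ we have $|U'|\ge\gamma n-K\ge\gamma n/2$ and

$$h:=\frac{\lambda|Q|}{|U'|}\le\frac{2\lambda|Q|}{\gamma n}\le\beta.$$

The identity $|U|\,d_p(U)=|U'|\,d_p(U')+|Q|\,d_p(Q)$ gives

$$\lambda\big(d_p(U)-d_p(U')\big)=h\big(d_p(Q)-d_p(U)\big).$$

Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain

$$
\begin{aligned}
\frac{\Phi(U')}{\Phi(U)}
&=\sum_pq_p\,e^{h(d_p(Q)-d_p(U))}
\le1+h\big(\overline w(Q)-\overline w(U)\big)+h^2\\
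&\le1+2\beta h
\le\exp\left(\frac{\lambda\alpha|Q|}{2n}\right).
\end{aligned}
$$

Thus $U'$ satisfies (3), and $PQ$ is a longer good path. This contradiction proves the claim.

Since $U$ is $\alpha$-rich and $|U|\ge\gamma n/2$, Lemma 5(a) joins the final triple of $P$ to its initial triple through $U$. This gives a cyclic sequence of distinct vertices in which every four consecutive vertices form a tetrahedron. It contains $A$ as a segment and misses a set $L\subseteq U$ of at most $\gamma n$ vertices. By Lemma 6, we may replace $A$ by a path on $A\cup L$ with the same ends. The result is the square of a tight Hamilton cycle. ∎

## References

1. D. Bandyopadhyay, A. Lo and R. Mycroft, *Towards Pósa's Conjecture for 3-graphs*, arXiv:2603.28202 (2026).
2. W. Bedenknecht and C. Reiher, *Squares of Hamiltonian cycles in 3-uniform hypergraphs*, Random Structures & Algorithms 56 (2020), 339–372.
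3. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
4. M. Joswig, *Projectivities in simplicial complexes and colorings of simple polytopes*, Math. Z. 240 (2002), 243–259.
5. P. Keevash and R. Mycroft, *A geometric theory for hypergraph matching*, Mem. Amer. Math. Soc. 233 (2015).
6. R. Lang, *Tiling dense hypergraphs*, arXiv:2308.12281.
7. R. Lang and N. Sanhueza-Matamala, *A hypergraph bandwidth theorem*, arXiv:2412.14891.
8. A. Lo and K. Markström, *F-factors in hypergraphs via absorption*, Graphs Combin. 31 (2015), 679–712.
9. M. Pavez-Signé, N. Sanhueza-Matamala and M. Stein, *Towards a hypergraph version of the Pósa–Seymour conjecture*, Advances in Combinatorics (2023).
10. O. Pikhurko, *Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree*, Graphs Combin. 24 (2008), 391–404.
11. P. Raghavan, *Probabilistic construction of deterministic algorithms: approximating packing integer programs*, J. Comput. System Sci. 37 (1988), 130–143.
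12. V. Rödl, A. Ruciński and E. Szemerédi, *A Dirac-type theorem for 3-uniform hypergraphs*, Combin. Probab. Comput. 15 (2006), 229–251.
13. J. Spencer, *Balancing games*, J. Combin. Theory Ser. B 23 (1977), 68–74.
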